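\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\lk}{\mathbf{lk}}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\bM}{\mathbf M}
\newcommand{\BAR}{\mathrm{Bar}}
\newcommand{\aw}{\mathrm{aw}}
\newcommand{\ot}{\otimes}

\begin{document}
\title{Cosimplicial models for $E_n$-algebras and deformation complexes of tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Batanin and Davydov proved that the total complex of an $n$-commutative cosimplicial algebra is an $E_{n+1}$-algebra. We prove a converse for every $n\ge1$ and over any field: each augmented $E_{n+1}$-algebra with reduced cohomology in degrees $\ge n$ arises in this way, and the bound $n$ is sharp. For $n=1,2$ totalization is an equivalence of homotopy theories in this range. For all $n$ it is an equivalence on simply connected chain algebras, and the operad of natural operations on the total complex is exactly an $E_{n+1}$-operad.

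We also show that the cosimplicial algebras attached to tensor functors and to tensor categories are precisely the $1$-commutative and the $2$-commutative ones. Hence every augmented $E_3$-algebra with reduced cohomology in degrees $\ge2$ is the deformation complex of a tensor category.
\end{abstract}

\begin{center}2020 Mathematics Subject Classification: 18M05, 18M75, 18N50\end{center}
\begin{center}Keywords: cosimplicial algebras, $E_n$-algebras, rectification, graph products, deformation complexes\end{center}

\tableofcontents

\section{Introduction}

A monoid in chain complexes can be commutative up to homotopy to many different extents, which are measured by the little cubes operads $E_1,E_2,\dots$. Batanin and Davydov \cite{BD} found a similar scale for cosimplicial monoids which involves no homotopies. To maps of finite ordinals $\alpha:[p]\to[m]$ and $\beta:[q]\to[m]$ they attach a {\em linking number} $\lk(\alpha,\beta)$, which counts how often the two images alternate. A cosimplicial monoid $E$ is {\em $n$-commutative} if the images of $E(\alpha)$ and $E(\beta)$ commute whenever $\lk(\alpha,\beta)\le n$.

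The main theorem of \cite{BD} makes the total complex $\Tot(E)$ of such a monoid an $E_{n+1}$-algebra. The action comes from a morphism of operads
$$|\LL^{(n+1)}|\longrightarrow|\MM^{(n)}| ,$$
whose source is the $E_{n+1}$-operad of lattice paths \cite{BB} and whose target is the operad of natural operations on $\Tot(E)$. This leaves three questions: whether there are further operations, which $E_{n+1}$-algebras occur, and whether $E$ can be recovered from $\Tot(E)$. We study them over an arbitrary field $k$.

Our first result is that the morphism above is a quasi-isomorphism for every $n$ (Theorem \ref{operad}). We deduce that $\Tot$ is an equivalence of homotopy theories between augmented $n$-commutative cosimplicial dg algebras and augmented $E_{n+1}$-algebras, provided both are simply connected, that is, have reduced cohomology in degrees $\le-2$ (Theorem \ref{chains}).

The cosimplicial algebras of deformation theory have no internal grading or differential, and our main results concern this more restrictive case. We prove that {\em every augmented $E_{n+1}$-algebra with reduced cohomology in degrees $\ge n$ is quasi-isomorphic to the total complex of an $n$-commutative cosimplicial algebra in vector spaces} (Theorem \ref{realisation}). This fails with $n-1$ in place of the bound $n$ (Proposition \ref{sharp}). For $n=1$ and $n=2$ we prove more: {\em totalization is an equivalence of homotopy theories} from $n$-commutative cosimplicial algebras with $E(0)=k$ and $H^i=0$ for $0<i<n$ to these $E_{n+1}$-algebras (Theorem \ref{equivalence}). For $n\ge3$ this functor is surjective up to quasi-isomorphism, but we have not been able to decide whether it is an equivalence.

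The second part of the paper is about the deformation complexes of Davydov, Crane and Yetter. By \cite{BD} they are $1$-commutative for tensor functors and $2$-commutative for tensor categories. We show that there are no other constraints (Theorem \ref{categories}). This determines all $E_2$-algebras which come from tensor functors into categories with $End(I)=k$, and all $E_3$-algebras which come from tensor categories with $End(I)=k$ and $H^1=0$ (Corollary \ref{deformation}). Section \ref{examples} gives examples.

The sequels to \cite{BD} known to us, such as \cite{PS,BBK}, enlarge the deformation complex or add coefficients, and do not address the converse. For $n=0$ cosimplicial and dg rings were compared by Castiglioni and Corti\~nas \cite{CC}. The closest result for $n=1$ is due to Young \cite{Y}, building on Kadeishvili \cite{Ka}: an augmented $E_2$-algebra is equivalent to the cobar construction of a dg bialgebra. The case $n=1$ of Theorem \ref{realisation} is a variant of it. Theorem \ref{equivalence} is analogous to the description of cosimplicial commutative rings as coconnective derived rings \cite{MM}. The proof of Theorem \ref{operad} uses Berger's posets of complete graphs \cite{Be}, in the way Brun, Fiedorowicz and Vogt \cite{BFV} use them for the tensor product of little cubes with the associative operad. Facts on graph products are collected in the Appendix.

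\section{Cosimplicial algebras}

We fix a field $k$ and an integer $n\ge1$. Complexes are $\mathbb Z$-graded with differential of degree $+1$, and commutation is understood with Koszul signs. A complex is {\em coconnective} if it has no cohomology in negative degrees. A {\em cosimplicial algebra} is a cosimplicial dg algebra concentrated in degree zero. We write $\bar E$ for the augmentation ideal of an augmented $E$. If $E(0)=k$ we call $E$ {\em connected}; it is then augmented by the maps $[m]\to[0]$.

\subsection{Total complexes}

Let $\delta(m)$ be the normalised chain complex of the $m$-simplex. Its basis consists of the nonempty subsets $\sigma\subset[m]$, in degree $1-|\sigma|$. Let $\delta_j$ be the quotient of $\delta$ by the subsets with at most $j$ elements. The total complex of a cosimplicial complex $V$ is
$$\Tot(V)=\mathrm{Hom}_\Delta(\delta,V)=\prod_{s\ge0}N^sV[-s],$$
where $N$ is the normalisation. It equals $\mathrm{Hom}_\Delta(\delta_j,V)$ if $V(m)=0$ for $m<j$. A {\em weak equivalence} is a map which induces a quasi-isomorphism on $\Tot$. The functor $\Tot$ is exact, and levelwise quasi-isomorphisms are weak equivalences.

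\begin{defin}
A cosimplicial complex $V$ is {\em marked} if there are decompositions of complexes $V(m)=\bigoplus_{i\in[m]}V(m)_i$ such that $\alpha_*V(m)_i\subset V(m')_{\alpha(i)}$ for all $\alpha:[m]\to[m']$.
\end{defin}

\begin{lem}\label{tot}
\begin{enumerate}
\item If $V$ is levelwise coconnective and $V(m)=0$ for $m<j$, then $\Tot(V)$ has cohomology in degrees $\ge j$.
\item $H^*\Tot$ commutes with filtered colimits of levelwise coconnective objects.
\item If $V$ is marked, then $\Tot(V)$ is acyclic.
\end{enumerate}
\end{lem}
\begin{proof}
If $V$ is levelwise coconnective, the subcomplex $\prod_{s\ge j}N^sV[-s]$ has cohomology in degrees $\ge j$. This gives (1). It also shows that each $H^i\Tot(V)$ is computed by the first $i+2$ factors, which gives (2).

For (3) write $\partial^j$ and $s^j$ for cofaces and codegeneracies, and $\partial=\sum(-1)^j\partial^j$. For $v\in V(m)_i$ put $tv=(-1)^{i-1}s^{i-1}v$, where $s^{-1}=0$. The element $\partial^jv$ has mark $i+1$ if $j\le i$ and mark $i$ otherwise. Hence
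$$t\partial v=v+\sum_{j<i}(-1)^{i+j}\partial^js^{i-1}v+\sum_{j>i}(-1)^{i+j-1}\partial^{j-1}s^{i-1}v=v-\partial tv .$$
Since $t$ commutes with the internal differential, it contracts the unnormalised total complex, of which $\Tot(V)$ is a direct summand.
\end{proof}

\subsection{Linking numbers and free algebras}

For $\sigma,\tau\subset[m]$ let $a(\sigma,\tau)$ be the maximal length of a sequence $c_1<c_2<\cdots$ with $c_1,c_3,\ldots\in\sigma$ and $c_2,c_4,\ldots\in\tau$. This number does not increase when we pass to subsets or to images under a monotone map, and it differs from $a(\tau,\sigma)$ by at most one.

Recall from \cite[Section 2.2]{BD} that for nonempty $\sigma,\tau$ the number $\lk(\sigma,\tau)$ is the least $j$ for which there is a chain of nonempty sets $C_0\le C_1\le\dots\le C_j$ whose even terms partition one of $\sigma,\tau$ and whose odd terms partition the other. The linking number of two maps is that of their images.

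\begin{lem}\label{link}
We have $\lk(\sigma,\tau)=\min\{a(\sigma,\tau),a(\tau,\sigma)\}$. The relation $\sigma\prec\tau$ defined by $a(\sigma,\tau)>a(\tau,\sigma)$ is a strict linear order on the subsets of $[m]$.
\end{lem}
\begin{proof}
Take a chain with $C_0\subset\sigma$. An alternating sequence starting in $\tau$ visits terms of the chain with strictly increasing positive indices, so $a(\tau,\sigma)\le j$. Conversely, choose an alternating sequence $c_1<\dots<c_j$ starting in $\tau$ greedily, each term being as small as possible, so that $j=a(\tau,\sigma)$. The sets $\sigma\cap[0,c_1]$, $\tau\cap[c_1,c_2]$, $\sigma\cap[c_2,c_3],\dots$, the last interval being $[c_j,m]$, form a chain after we discard the first set if it is empty. This proves the formula.

For the second claim use induction on $m$. If $0\in\sigma\setminus\tau$ then $a(\sigma,\tau)=1+a(\tau,\sigma)$. If $0\in\sigma\cap\tau$ then $a(\sigma,\tau)=1+a(\tau\setminus0,\sigma\setminus0)$. So the sets containing $0$ come first, in the order opposite to that of their traces on $\{1,\dots,m\}$.
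\end{proof}

Call $\sigma,\tau$ {\em linked} if $\lk(\sigma,\tau)>n$. The free $n$-commutative cosimplicial dg algebra $\bM(V)$ on $V$ is the quotient of the levelwise tensor algebra $T(V)$ by the commutators $[\alpha_*v,\beta_*v']$ with $\lk(\alpha,\beta)\le n$. Indeed, these generate a cosimplicial ideal, and the image of $\alpha$ in the quotient is generated by $\alpha_*V$.

Let $W$ be a complex. We call $x_\sigma=x\ot\sigma\in W\ot\delta_j(m)$ a {\em letter} of {\em shape} $\sigma$, and write $W_\sigma$ for the space of such letters. Then $\bM(W\ot\delta_j)(m)$ is generated by the $W_\sigma$ with $|\sigma|>j$, and the only relations say that letters with unlinked shapes commute. Since $\lk(\sigma,\sigma)=|\sigma|$, for $j=n$ this graded algebra is a graph product of the algebras $T(W_\sigma)$.

Suppose $W$ has a basis $x_1,\dots,x_r$ in degree zero. Let $\xi_r\subset\bM(W\ot\delta)$ and $\bar\xi_r\subset\bM(W\ot\delta_n)$ be spanned by the words which contain each $x_i$ once. Such a word is determined, up to commutations, by the relative order of its noncommuting letters \cite{CF}. So $\xi_r(m)$ has a basis indexed by the tuples $(\sigma_1,\dots,\sigma_r)$ together with an acyclic orientation of the graph of linked pairs. For $\bar\xi_r(m)$ we require in addition that all $|\sigma_i|>n$. The object $\xi_r$ is the $r$-th convolution power of $\delta$ for the coloured operad $\MM^{(n)}$ of \cite{BD}. Thus, by definition,
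$$|\MM^{(n)}|(r)=\Tot(\xi_r).$$

\begin{lem}\label{small}
Let $Z\subset\bM(W\ot\delta)$ be a cosimplicial subcomplex spanned by words of length $r$. The map from $Z$ onto its image in $\bM(W\ot\delta_n)$ is a weak equivalence.
\end{lem}
\begin{proof}
The kernel is spanned by the words on which $\sum_i\max(n+1-|\sigma_i|,0)$ is positive. This bounded quantity defines a finite filtration. On its quotients the differential does not change the shapes with at most $n$ elements. The least integer occurring in these shapes is a marking, so Lemma \ref{tot}(3) applies.
\end{proof}

\subsection{The little cubes action and a basic example}

Let $\PP$ be the part of positive arity of the normalised brace operad of complexity $n+1$, that is, of the surjection operad of \cite{MS}. Its algebras are the augmentation ideals of augmented $E_{n+1}$-algebras. We use the following known facts.
\begin{itemize}
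\item[(P1)] $\PP(1)=k$, and $\PP(r)$ is a finite-dimensional complex of free $k\Sigma_r$-modules in degrees $\le0$. It computes the homology of the configuration space of $r$ points in $\mathbb R^{n+1}$ \cite{MS}, whose total dimension is $r!$ \cite{Co}.
\item[(P2)] In positive arities there are operad morphisms $\PP\to|\LL^{(n+1)}|\to|\MM^{(n)}|$, the first being a quasi-isomorphism (\cite[Theorem 3.10]{BBM} and \cite[Sections 2.7--2.9]{BD}). They make $\Tot(\bar E)$ a $\PP$-algebra for every augmented $n$-commutative cosimplicial dg algebra $E$.
\item[(P3)] For a cosimplicial algebra, $H^*\PP(2)$ acts by the cup product and a bracket of degree $-n$. On two normalised $n$-cocycles the bracket is their commutator in $E(n)$, up to sign. This is the case $p=q=n$ of the formula in \cite[Section 2.9]{BD}, where only the diagonal path contributes.
\end{itemize}

Let $K'(m)$ be the algebra of functions on the set of integral unit cubes in $[0,m]^n$. A map $\alpha$ sends the indicator of the cube $\prod(j_i-1,j_i)$ to the indicator of the box $\prod(\alpha(j_i-1),\alpha(j_i))$, and this makes $K'$ a cosimplicial non-unital commutative algebra. Let $K\subset K'$ be spanned by the cubes with $j_1<\dots<j_n$. We identify such a cube with the monotone surjection $[m]\to[n]$ which jumps at $j_1,\dots,j_n$.

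The normalisation of $K$ is $K(n)=k$, in degree $n$. The object $K'$ is the $n$-th tensor power of the corresponding object for $n=1$, and the generator of $K(n)$ is the $n$-fold cup product. So $K\to K'$ is a weak equivalence by the Eilenberg--Zilber theorem.

Let $\mathfrak f$ be the free Lie algebra on $x_1,\dots,x_r$, and put $\Theta=U(K\ot\mathfrak f)\subset\Theta'=U(K'\ot\mathfrak f)$. Each level is a tensor product of copies of $T(x_1,\dots,x_r)$, one for each cube. The image of $\alpha$ in $\Theta(m)$ involves only those surjections $\rho$ for which $\rho\alpha$ is surjective. If $\rho\alpha$ and $\rho\beta$ are both surjective then $\lk(\alpha,\beta)>n$. Therefore $\Theta$ is $n$-commutative. Let $\Theta_r\subset\Theta'_r$ be the parts which are linear in each $x_i$.

\begin{lem}\label{theta}
Evaluation at the cocycles $x_i\in\Theta(n)$ and the inclusion give quasi-isomorphisms $\PP(r)[-nr]\to\Tot(\Theta_r)\to\Tot(\Theta'_r)$.
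\end{lem}
\begin{proof}
The associated graded object of the Poincar\'e--Birkhoff--Witt filtration of $\Theta_r$ is the sum, over the partitions of $\{1,\dots,r\}$ into blocks $S$, of the products $\bigotimes_S(K\ot\mathrm{Lie}(S))$. The same holds for $\Theta_r'$ with $K'$, so the second map is a quasi-isomorphism.

The cohomology of this graded object has dimension $\sum\prod_S(|S|-1)!=r!$ and is spanned by cup products of Lie words in the $x_i\in\Theta(n)$. These products are cocycles in $\Theta_r$ itself. Hence the spectral sequence degenerates and they span $H^*\Tot(\Theta_r)$. By (P3) the first map is surjective on cohomology, and by (P1) it is bijective.
\end{proof}

\subsection{The operad of natural operations}

A {\em label} assigns to each pair in $\{1,\dots,r\}$ an arrow, $i\to j$ or $j\to i$, and an index $\mu\in\{1,\dots,n+1\}$. We require that the arrows of index $\le n$ contain no oriented cycle, and that the arrows of index $n+1$ contain none. Put $\lambda\le\lambda'$ if on each pair the two labels agree or the index of $\lambda$ is strictly smaller. Let $\Lambda$ be the resulting finite poset.

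\begin{lem}\label{poset}
The nerve of $\Lambda$ is weakly equivalent to the configuration space of $r$ points in $\mathbb R^{n+1}$.
\end{lem}
\begin{proof}
Label a configuration $(z_1,\dots,z_r)$ as follows. The arrows follow the lexicographic order, and the index of a pair is the first coordinate in which the two points differ. The configurations with label $\le\lambda$ form the open set $U_\lambda$ on which, for each arrow $i\to j$ of index $\mu$, either $z_i^\mu<z_j^\mu$ or $z_i$ and $z_j$ differ in an earlier coordinate.

For $\mu=n+1,n,\dots,1$ in turn, move the $\mu$-th coordinates linearly to fixed values which increase along the arrows of index $\mu$. This contracts $U_\lambda$ within itself. By McCord's theorems \cite{Mc}, a space with a map to a finite poset for which the preimages of all principal lower sets are open and contractible is weakly equivalent to the nerve of the poset.
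\end{proof}

\begin{thm}\label{operad}
The morphism $|\LL^{(n+1)}|\to|\MM^{(n)}|$ is a quasi-isomorphism. Thus $|\MM^{(n)}|$ is an $E_{n+1}$-operad.
\end{thm}
\begin{proof}
In arity zero both operads are $k$. For $r\ge1$ the evaluation map of Lemma \ref{theta} factors through $\Tot(\xi_r)$, so $\PP(r)\to\Tot(\xi_r)$ is injective on cohomology. By Lemma \ref{small} it remains to show that $\dim H^*\Tot(\bar\xi_r)=r!$.

For $\lambda\in\Lambda$ let $Z_\lambda\subset\xi_r$ be spanned by the basis elements which satisfy the following for each arrow $i\to j$ of $\lambda$ of index $\mu$:
\begin{itemize}
\item if $\mu\le n$, then $a(\sigma_j,\sigma_i)\le\mu$;
\item if $\mu=n+1$, then the pair is unlinked or is oriented from $i$ to $j$.
\end{itemize}
These are cosimplicial subcomplexes which increase with $\lambda$. Let $\bar Z_\lambda$ be the image of $Z_\lambda$ in $\bar\xi_r$. The map $Z_\lambda\to\bar Z_\lambda$ is a weak equivalence by Lemma \ref{small}.

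We claim that the augmentation $Z_\lambda\to k$, induced by $\delta\to k$, is a levelwise quasi-isomorphism. Renumber so that the arrows of index $\le n$ increase. In $Z_\lambda$ the orientation is prescribed by $\lambda$, so $Z_\lambda$ is the subcomplex of $\delta^{\ot r}$ defined by the first condition. Adding $0$ to $\sigma_1$ does not change $a(\sigma_j,\sigma_1)$. Hence the standard contraction of the first factor onto the vertex $0$ preserves $Z_\lambda(m)$. The shape $\sigma_1=\{0\}$ imposes no condition on the other shapes, since $a(\sigma_j,\{0\})=1$. The claim follows by induction on $r$.

Give a basis element of $\bar\xi_r$ the following label. A linked pair keeps its orientation and has index $n+1$. An unlinked pair consists of distinct sets; it is oriented by $\prec$ and its index is its linking number. By Lemma \ref{link} this label lies in $\Lambda$, and the element belongs to $\bar Z_\lambda$ exactly when its label is $\le\lambda$. So in each level and degree the diagram $\lambda\mapsto\bar Z_\lambda$ is a sum of representable diagrams, and $\operatorname{hocolim}_\Lambda\bar Z_\lambda\to\bar\xi_r$ is a levelwise quasi-isomorphism. Homotopy colimits over a finite poset commute with $\Tot$. Therefore
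$$\Tot(\bar\xi_r)\simeq\operatorname{hocolim}_\Lambda\Tot(Z_\lambda)\simeq\operatorname{hocolim}_\Lambda k ,$$
and Lemma \ref{poset} and (P1) finish the proof.
\end{proof}

The next lemma lets us pass from multilinear parts to free algebras in any characteristic.

\begin{lem}\label{coinv}
Let $Y,Y'$ be cosimplicial objects in finite-dimensional complexes of free $k\Sigma_r$-modules, and let $U$ be any complex of $k\Sigma_r$-modules. An equivariant weak equivalence $Y\to Y'$ induces a weak equivalence $Y\ot_{\Sigma_r}U\to Y'\ot_{\Sigma_r}U$. An equivariant quasi-isomorphism $\PP(r)\to\Tot(Y)$ induces a quasi-isomorphism $\PP(r)\ot_{\Sigma_r}U\to\Tot(Y\ot_{\Sigma_r}U)$.
\end{lem}
\begin{proof}
Let $Y^\vee=\bigoplus_s(N^sY[-s])^*$ with the total differential. Then $\Tot(Y)=(Y^\vee)^*$ and $\Tot(Y\ot_{\Sigma_r}U)=\mathrm{Hom}_{\Sigma_r}(Y^\vee,U)$. Likewise $\PP(r)\ot_{\Sigma_r}U=\mathrm{Hom}_{\Sigma_r}(\PP(r)^*,U)$. The complex $Y^\vee$ has an increasing filtration by $s$ whose quotients are bounded complexes of projective modules, so it is K-projective. Hence the quasi-isomorphisms $Y'^\vee\to Y^\vee$ and $Y^\vee\to\PP(r)^*$ are homotopy equivalences.
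\end{proof}

The group $\Sigma_r$ acts freely on the basis of $\bar\xi_r$, because equal shapes are linked and so are linearly ordered by the orientation. Thus the lemma applies to $\bar\xi_r$.

\subsection{Resolutions and simply connected algebras}

Let $W=\bigoplus_{w\ge1}W_w$ be a sum of complexes, and call $w$ the {\em weight}. In an algebra generated by $W$, or by letters $x_\sigma$ with $x\in W$, let $F_w$ be the span of the words of total weight $\le w$. A differential is {\em triangular} if on the generators of weight $w$ it is the linear differential plus a map $d'$ whose values lie in $F_w$, have no constant term, and involve only generators of weight $<w$. Each term of $d'$ lowers the weight or raises the length of a word. So $F_w$ has a finite filtration, by weight and then by length, on whose quotients only the linear differential remains. We refer to this as {\em linearisation}.

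A $\PP$-algebra $A$ has a functorial bar-cobar resolution \cite{GJ,F1}
$$QA=(\PP(W),d)\longrightarrow A,\qquad W_w=\BAR(\PP)(w)\ot_{\Sigma_w}A^{\ot w},$$
with triangular differential. Here $F_1QA=A$. For $w\ge2$ the quotient $F_w/F_{w-1}$ is acyclic, being the tensor product over $\Sigma_w$ of $A^{\ot w}$ with a bounded acyclic complex of free modules, the augmented bar construction of $\PP$.

For $j\ge0$ let $f:\PP(W)\to\Tot\,\overline{\bM(W\ot\delta_j)}$ be the map of graded $\PP$-algebras with $f(x)(\sigma)=x_\sigma$. By induction on $w$, add to the linear differential on $W_w\ot\delta_j$ the map adjoint to $fd'$. It extends to a derivation, since $d(\alpha_*v)$ lies in the image of $\alpha$ and so the relations are respected. We obtain a cosimplicial dg algebra $L_jA$ with triangular differential, for which $f$ is a chain map. By construction $f:QA\to\Tot(\overline{L_jA})$ is universal among the morphisms $QA\to\Tot(\bar E)$ with $E$ augmented, $n$-commutative and $\bar E(m)=0$ for $m<j$.

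\begin{prop}\label{unit}
For $j=0$ and $j=n$ the maps $f:F_wQA\to\Tot(F_w\overline{L_jA})$ are quasi-isomorphisms.
\end{prop}
\begin{proof}
After linearisation, the map for $j=n$ is a finite sum of weight components of the maps $\PP(r)\ot_{\Sigma_r}W^{\ot r}\to\Tot(\bar\xi_r\ot_{\Sigma_r}W^{\ot r})$. These are quasi-isomorphisms by Theorem \ref{operad} and Lemmas \ref{small} and \ref{coinv}. The case $j=0$ follows by Lemma \ref{small}.
\end{proof}

A functor preserving weak equivalences is an {\em equivalence of homotopy theories} if there is such a functor in the other direction for which both composites are joined to the identities by zigzags of natural weak equivalences. It then induces an equivalence of homotopy categories and of $\infty$-categorical localisations.

\begin{thm}\label{chains}
For every $n$, the functor $E\mapsto\Tot(\bar E)$ is an equivalence of homotopy theories from the augmented $n$-commutative cosimplicial dg algebras with $H^*\Tot(\bar E)$ in degrees $\le-2$ to the $\PP$-algebras with cohomology in degrees $\le-2$.
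\end{thm}
\begin{proof}
Let $A'\subset A$ be the truncation in degrees $\le-2$, which is a quasi-isomorphic subalgebra, and put $\Phi A=L_0A'$. Now $W_w$ lies in degrees $\le-2w$. The space $N^s\Phi A$ is the quotient of $(\Phi A)(s)$ by the images of $\partial^1,\dots,\partial^s$, so it is spanned by words with $\sum|\sigma_i|\ge s$. Such a word of weight $w$ and length $r$ has total degree at most $-2w+r\le-w$. Thus each degree of $\Tot(\Phi A)$ involves finitely many weights, and Proposition \ref{unit} gives natural quasi-isomorphisms
$$A\longleftarrow QA'\longrightarrow\Tot(\overline{\Phi A}).$$
In particular $\Phi$ preserves weak equivalences. For $A=\Tot(\bar E)$ the universal property gives a natural map $\Phi A\to E$ compatible with both arrows, which is therefore a weak equivalence.
\end{proof}

\subsection{Multicosimplicial algebras and their codiagonals}

To obtain cosimplicial algebras in vector spaces we need to control the cohomology of each level. For $n\ge3$ we cannot do this for $L_nA$, so we build another model. It uses a multiplicative version of the codiagonal of Artin and Mazur \cite{AM}.

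The {\em hull} of a nonempty finite set $\sigma\subset\mathbb Z$ is the open interval $h(\sigma)=(\min\sigma,\max\sigma)$. The hull of a tuple $\sigma=(\sigma_1,\dots,\sigma_n)$ is the box $\prod h(\sigma_i)$, and the tuple is {\em ordered} if $\sigma_1\le\dots\le\sigma_n$. We apply these terms to a morphism of $\Delta^n$ through the images of its components.

\begin{defin}
An augmented $n$-fold cosimplicial dg algebra $X$ is {\em local} if $\bar X(m_1,\dots,m_n)=0$ whenever some $m_i=0$, and the images of two morphisms with the same target and disjoint hulls commute. Let $X^\Delta(m)=X(m,\dots,m)$, and let $\nabla X(m)\subset X^\Delta(m)$ be the subalgebra generated by the images of the ordered morphisms.
\end{defin}

\begin{lem}
If $X$ is local, then $\nabla X$ is an $n$-commutative cosimplicial dg algebra, and $\nabla X(m)=k$ for $m<n$.
\end{lem}
\begin{proof}
Monotone maps preserve ordered tuples, and for $m<n$ an ordered morphism has a constant component. The image of $\alpha:[p]\to[m]$ is generated by images of ordered morphisms with values in $Im(\alpha)$. Suppose the hulls of two ordered morphisms, with values in $Im(\alpha)$ and in $Im(\beta)$, share a point $(t_1,\dots,t_n)$. Then $t_1<\dots<t_n$, and both $Im(\alpha)$ and $Im(\beta)$ meet all $n+1$ components of $\mathbb R\setminus\{t_1,\dots,t_n\}$. So $\lk(\alpha,\beta)>n$ by Lemma \ref{link}.
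\end{proof}

Put $\Tot^n(\bar X)=\mathrm{Hom}_{\Delta^n}(\delta_1^{\boxtimes n},\bar X)$. The Alexander--Whitney map $\delta\to\delta_1^{\ot n}$ involves only ordered tuples, so it gives a chain map $\aw:\Tot^n(\bar X)\to\Tot(\overline{\nabla X})$.

Let $\mathbf X(W)$ be the free local algebra on $W\ot\delta_1^{\boxtimes n}$, with its tautological map $\iota:W\to\Tot^n\overline{\mathbf X(W)}$. Its letters $x_\sigma$ have as shapes the tuples with all $|\sigma_i|\ge2$. Each level is the graph product of the $T(W_\sigma)$ in which shapes with disjoint hulls commute. The algebra $\nabla\mathbf X(W)(m)$ is the graph product over the ordered shapes.

\begin{lem}\label{freelocal}
For $X=\mathbf X(W)$ the maps $\PP(W)\to\Tot(\overline{\nabla X})\leftarrow\Tot^n(\bar X)$, given by $\aw\circ\iota$ and by $\aw$, are quasi-isomorphisms on the words of each length $r$.
\end{lem}
\begin{proof}
The composite of $\aw$ with the inclusion into $\Tot(\bar X^\Delta)$ is a quasi-isomorphism by the Eilenberg--Zilber theorem. So we may replace the second map by $\nabla X\to X^\Delta$. By Lemma \ref{coinv} it suffices to treat the multilinear parts when $W$ has a basis $x_1,\dots,x_r$, and after a shift we may place this basis in degree $n$.

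Send $(x_i)_\sigma$ to $1_{h(\sigma)}\ot x_i$ if all components of $\sigma$ have two elements, and to zero otherwise. This defines morphisms $X^\Delta\to\Theta'$ and $\nabla X\to\Theta$ which take $\aw\,\iota(x_i)$ to $\pm x_i$. By Lemma \ref{theta} it is enough to see that they are levelwise quasi-isomorphisms.

They restrict to isomorphisms on the subalgebras generated by the letters whose hull is a unit cube. Filter a level by the sum of the volumes of the hulls of the letters. The associated graded algebra is a graph product of the dg algebras $T(Y_h)$, where $Y_h$ is spanned by the letters with hull $h$. Up to a shift, $Y_h$ is $W$ tensored with the augmented chain complexes of the simplices on the interior integer points of the $n$ sides of $h$. So $Y_h$ is acyclic unless $h$ is a unit cube. By Lemma \ref{graph}(1) the inclusions of those subalgebras are quasi-isomorphisms.
\end{proof}

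\begin{prop}\label{localmodel}
Let $A$ be a $\PP$-algebra and $QA=(\PP(W),d)$. There are a triangular differential on $X=\mathbf X(W)$ and a morphism of $\PP$-algebras $f:QA\to\Tot(\overline{\nabla X})$ which restricts to quasi-isomorphisms $F_wQA\to\Tot(F_w\overline{\nabla X})$.
\end{prop}
\begin{proof}
Suppose both are defined on the generators of weight $<w$, and let $X'\subset X$ be the local algebra which these generate. By linearisation and Lemma \ref{freelocal}, the map $\aw:\Tot^n(F_w\bar X')\to\Tot(F_w\overline{\nabla X'})$ is a quasi-isomorphism, hence a homotopy equivalence. The map $fd'$ on $W_w$ is a chain map of degree one. So there are a chain map $g:W_w\to\Tot^n(F_w\bar X')$ of degree one and a map $u:W_w\to\Tot(F_w\overline{\nabla X'})$ of degree zero with
$$fd'-\aw\circ g=du-ud_W .$$
Add the adjoint of $g$ to the linear differential on $W_w\ot\delta_1^{\boxtimes n}$, and put $f=\aw\circ\iota+u$ on $W_w$. The displayed equation says that $f$ commutes with the differentials. The terms $g$ and $u$ disappear under linearisation, so the last claim follows from Lemma \ref{freelocal}.
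\end{proof}

\subsection{Passing to degree zero}\label{zero}

In this subsection $A$ is a $\PP$-algebra with cohomology in degrees $\ge n$, and $E$ is one of the following:
\begin{itemize}
\item[(I)] $n=2$ and $E=L_2A$;
\item[(II)] $n$ is arbitrary and $E=\nabla X$, with $X$ as in Proposition \ref{localmodel}.
\end{itemize}
For $n=1$ the algebra $L_1A$ is an instance of (II). Put $G_w=F_wE/F_{w-1}E$, $G=\bigoplus_{w\ge0}G_w$ and $B=G(n)$. By Propositions \ref{unit} and \ref{localmodel},
\begin{equation}\label{range}
H^i\Tot(G_w)=0\qquad\text{for } i<n,\ w\ge1 .
\end{equation}
We first express the cohomology of all levels of $G$ through that of $B$.

Fix a level $m$. Call two shapes {\em compatible} if they are unlinked in case (I), and if their hulls are disjoint in case (II). The shape of a letter is never compatible with itself. The differential of $x_\sigma$ involves only shapes contained in $\sigma$, componentwise in case (II), because $x_\sigma$ lies in the image of the inclusion of $\sigma$.

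Call the hull of a letter {\em essential} if we are in case (I), or if it is a unit cube in case (II). Essential hulls $h$ correspond bijectively to monotone surjections $\rho_h:[m]\to[n]$; in case (I) we put $\rho_h^{-1}(1)=h\cap\mathbb Z$. There is one shape at level $n$, so $B$ is a tensor algebra on a shift of $W$. The homomorphism $\rho_{h*}:G(m)\to B$ kills every letter whose hull does not contain $h$. It sends a letter $x_\sigma$ with hull $h$ to the generator $x$, except that in case (I) it kills the letters with $|\sigma|>3$.

For the inductions below we need extra factors. Let $R=(R_v)$ be a finite family of graded algebras with zero differential, each with an auxiliary $\mathbb N$-grading whose zero component is $k$. Assign a shape to each $v$; in case (I) we also allow two-element shapes here. Let $G\langle R\rangle$ be the graph product of all the $T(W_\sigma)$ and all the $R_v$, in which distinct factors commute when their shapes are compatible. The differential of $G(m)$ extends by zero on the $R_v$. Let $G\langle R\rangle_{w,p}$ be the direct summand in which the letters have total weight $w$ and the factors from $R$ have total degree $p$.

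\begin{lem}\label{hulls}
Filter $G\langle R\rangle$ by giving a letter $x_\sigma$ of weight $w$ the filtration degree $w\cdot\mathrm{vol}\,h(\sigma)$, and giving the $R_v$ filtration degree zero. The maps $\rho_{h*}$ induce a quasi-isomorphism from the associated graded algebra to a graph product $\Gamma$ of the $R_v$ and of copies $B_h$ of $B$, one for each essential hull.
\end{lem}
\begin{proof}
The differential of $G$ preserves weight. So it respects the filtration, and in the associated graded algebra $dx_\sigma$ retains only the words all of whose letters have hull $h(\sigma)$. We send the letters with an essential hull $h$ to $B_h$ by $\rho_{h*}$, and the other letters to zero. This commutes with the differentials.

In case (II) the associated graded algebra is already a graph product of the $R_v$ and of dg algebras $(T(Y_h),d)$. Such a factor is $B$ if $h$ is a unit cube. Otherwise $Y_h$ is acyclic, so by linearisation the factor is quasi-isomorphic to $k$. Lemma \ref{graph}(1) applies.

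In case (I), Lemma \ref{link} shows that $\sigma$ and $\tau$ are compatible if and only if $\tau\cap h(\sigma)=\emptyset$ or $\sigma\cap h(\tau)=\emptyset$. So compatible shapes have nested or disjoint hulls. Moreover, a shape $\sigma$ with $|\sigma|\ge3$ and hull $h$ is compatible with $\tau$ if and only if
\begin{equation}\label{compatible}
\tau\cap h=\emptyset,\qquad\text{or}\qquad h(\tau)\subsetneq h\ \text{ and }\ \sigma\cap h(\tau)=\emptyset .
\end{equation}
Let two factors of $\Gamma$ commute if they are the images of two commuting factors under $\sigma\mapsto h(\sigma)$, $v\mapsto v$. Then the map to $\Gamma$ is well defined.

Filtering by the number of letters, we may assume that both differentials are linear. By Lemma \ref{graph}(3) it suffices to compare the bar constructions. The bar construction of the source contains the subcomplex
$$\bigoplus_{c}\ \bigotimes_{\sigma\in c}W_\sigma[1]\ot\bigotimes_{v\in c}\overline{\BAR}(R_v),$$
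where $c$ runs over the cliques, that is, the sets of pairwise commuting factors. The inclusion is a quasi-isomorphism. To see this, filter by $\sum|\sigma|$ and use Lemma \ref{graph}(2) together with $W_\sigma[1]\simeq\overline{\BAR}\,T(W_\sigma)$. The target has the same description.

Fix a clique $c$ of the target. For $h\in c$ let $S_h$ be the set of integer points of $h$ which lie in no strictly smaller hull of a member of $c$. This set is nonempty. Indeed, $h$ contains an integer, and the maximal such smaller hulls are disjoint proper open subintervals of $h$; if there are any, one of their endpoints lies in $S_h$. By \eqref{compatible}, a clique of the source over $c$ is obtained by choosing, independently for each $h\in c$, a nonempty subset $\sigma\cap h\subset S_h$. So over $c$ our map is an identity tensored with the augmentations of the chain complexes of the simplices on the sets $S_h$. It is therefore a quasi-isomorphism.
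\end{proof}

\begin{lem}\label{coconnective}
The complex $B$ is coconnective, and $G\langle R\rangle_{w,p}$ has cohomology in degrees $\ge p$.
\end{lem}
\begin{proof}
The filtration of Lemma \ref{hulls} is finite in each weight, so the second claim follows from the first and Lemma \ref{graph}(1). Let $w\ge1$ and suppose that $B$ is coconnective in weights $<w$. The maps $\rho_{h*}$ assemble into a cosimplicial map $\rho:G_w\to K\ot B_w$. It is bijective at levels $\le n$, and surjective because $K$ is generated by $K(n)$. Let $J$ be its kernel.

At a fixed level, give the summand $h$ of the target the filtration degree $w\cdot\mathrm{vol}\,h$. A word which survives $\rho_{h*}$ has only hulls containing $h$, so $\rho$ is filtered. The associated graded map is the quasi-isomorphism of Lemma \ref{hulls}, for the empty family $R$, followed by the projection of $\Gamma$ onto its terms with a single factor $\bar B_h$. The other terms of weight $w$ are tensor products of components of $B$ of smaller weight. Hence $J$ is levelwise coconnective, and $\Tot(J)$ has cohomology in degrees $\ge n+1$ by Lemma \ref{tot}(1). For $t<0$ both ends of the exact sequence
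$$H^{n+t}\Tot(G_w)\longrightarrow H^t(B_w)\longrightarrow H^{n+t+1}\Tot(J)$$
vanish, the first by \eqref{range}. So $B_w$ is coconnective.
\end{proof}

Call a letter {\em positive} if its degree is positive. Positive letters generate a dg ideal. Let $E^-$, $G^-$ and $G^-\langle R\rangle$ be the quotients by this ideal; the $R_v$ are left unchanged.

\begin{lem}\label{positive}
The complex $G^-\langle R\rangle_{w,p}$ has cohomology in degrees $\ge p$, and $E\to E^-$ is a weak equivalence.
\end{lem}
\begin{proof}
We use induction on $w$, for all $R$ at once. Let $I$ be the kernel of $G\langle R\rangle_{w,p}\to G^-\langle R\rangle_{w,p}$. In each weight choose a homogeneous basis of $W$ which contains a basis of the cocycles. To a word attach three numbers:
\begin{itemize}
\item the number $\ell$ of its positive letters;
\item their total weight $\omega$;
\item the total size of their shapes plus the number of those $x_\sigma$ among them for which $x$ is not a cocycle of $W$; call this $s$.
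\end{itemize}
Each term of the differential of a positive letter contains a positive letter. If it contains only one, then that letter has smaller weight, or the term comes from the linear differential and lowers $s$. A term of the differential of any other letter raises $\ell$ or changes none of the three numbers.

So the lexicographic order on $(-\ell,\omega,s)$ defines a finite filtration of $I$. On its quotients the positive letters are cocycles, and the other letters have the differential of $G^-$. Let $R'$ be the family $R$ enlarged by the algebras $T(W_\sigma^{>0})$. Then each quotient is a direct summand of $\bigoplus_{p'>p}G^-\langle R'\rangle_{w-\omega,p'}$ with $\omega>0$. By induction $I$ has cohomology in degrees $>p$. The first claim now follows from Lemma \ref{coconnective} and the long exact sequence.

Take $R$ empty and let $m$ vary. The same numbers define a cosimplicial filtration of $\ker(G_w\to G_w^-)$, which is finite in $\ell$ and $\omega$, and increasing and exhaustive in $s$. Its quotients are levelwise coconnective, and they are marked by the least integer occurring in the shape of a positive letter. By Lemma \ref{tot}(2,3) the map $G_w\to G_w^-$ is a weak equivalence. Hence so is $F_wE\to F_wE^-$. These objects are levelwise coconnective, so we may pass to the colimit.
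\end{proof}

The algebra $E^-$ lies in degrees $\le0$. Its levelwise $H^0$ is the largest quotient of $E$ concentrated in degree zero. We denote this quotient by $E^\flat$.

\begin{prop}\label{flat}
In both cases $QA\to\Tot(\overline{E^\flat})$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
Each $F_wE$ is levelwise coconnective by Lemma \ref{coconnective}. So $QA\to\Tot(\bar E)$ is a quasi-isomorphism by Propositions \ref{unit} and \ref{localmodel} and Lemma \ref{tot}(2). By Lemma \ref{positive} the map $E\to E^-$ is a weak equivalence and $E^-$ is levelwise coconnective. Hence $E^-\to E^\flat$ is a levelwise quasi-isomorphism.
\end{proof}

\subsection{Realisation and equivalence}

\begin{thm}\label{realisation}
Let $n\ge1$. Every augmented $E_{n+1}$-algebra whose augmentation ideal has cohomology in degrees $\ge n$ is quasi-isomorphic to $\Tot(E)$, with the $E_{n+1}$-structure of \cite{BD}, for some $n$-commutative cosimplicial algebra $E$ with $E(m)=k$ for $m<n$.
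\end{thm}
\begin{proof}
Take $E=(\nabla X)^\flat$ and apply Proposition \ref{flat} in case (II). A quotient of an $n$-commutative algebra is $n$-commutative.
\end{proof}

\begin{prop}\label{sharp}
There is an augmented $E_{n+1}$-algebra with reduced cohomology in degrees $\ge n-1$ which is not quasi-isomorphic to the total complex of any $n$-commutative cosimplicial algebra.
\end{prop}
\begin{proof}
An element of $\Tot(\xi_2)$ of degree $-n$ sends $[m]$ to a combination of pairs $\sigma,\tau\subset[m]$ with $|\sigma|+|\tau|=m+n+2$. Both sets then have more than $n$ elements. So in a cosimplicial algebra the bracket vanishes as soon as one argument has degree $<n$. Now take $x$ of degree $n-1$ and $y$ of degree $n$, and the quotient $kx\oplus ky\oplus(\PP(2)\ot x\ot y)$ of the free $\PP$-algebra on them. Its cohomology lies in degrees $\ge n-1$, and the bracket of $x$ and $y$ is not zero.
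\end{proof}

\begin{thm}\label{equivalence}
Let $n=1$ or $n=2$. The functor $E\mapsto\Tot(\bar E)$ is an equivalence of homotopy theories from the connected $n$-commutative cosimplicial algebras with $H^i\Tot(E)=0$ for $0<i<n$ to the $\PP$-algebras with cohomology in degrees $\ge n$.
\end{thm}
\begin{proof}
Let $\Phi A$ be the largest quotient of $L=L_1A$ concentrated in degree zero. The map $QA\to\Tot(\overline{\Phi A})$ is natural, and it is universal for connected $n$-commutative cosimplicial algebras. As in Theorem \ref{chains}, it suffices to show that it is a quasi-isomorphism. For $n=1$ this is Proposition \ref{flat}.

Let $n=2$, $E=L_2A$ and $C=(\Phi A)(1)$. Let $D$ be the quotient of $L$ by the ideal generated by the positive letters and by all images of $\ker(L(1)\to C)$. It lies in degrees $\le0$, and its levelwise $H^0$ is $\Phi A$. As a graded algebra, $L(m)$ is the graph product of the $T(W_\sigma)$ with $|\sigma|\ge3$ and of one copy of $L(1)$ for each two-element shape. So $D(m)$ is the graph product of the $T(W_\sigma^{\le0})$ and of copies of $C$. Killing $\bar C$ gives a surjection $D\to E^-$.

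Filter $C$ and $D$ by the images of the $F_w$. Then filter each weight of the associated graded algebra of $D$ by the total weight of the factors from $\mathrm{gr}\,C$. By Lemma \ref{graph}(1) the result at level $m$ is $G^-\langle R\rangle$, where $R$ consists of the copies of $\mathrm{gr}\,C$. The quotients which make up the kernel of $D\to E^-$ are those in which the factors from $R$ have positive weight. They are marked by the least integer in the shape of such a factor, and they are levelwise coconnective by Lemma \ref{positive}.

By Lemma \ref{tot}(2,3), $D\to E^-$ is a weak equivalence. Also $D$ is levelwise coconnective, so $D\to\Phi A$ is a levelwise quasi-isomorphism. Since $QA\to\Tot(\overline{E^-})$ is a quasi-isomorphism and factors through $\Tot(\bar D)$, the theorem follows.
\end{proof}

\begin{remark}
We do not know whether Theorem \ref{equivalence} holds for $n\ge3$. The model $\nabla X$ has no universal property, and our analysis of the universal model $L_nA$ rests on the description \eqref{compatible}, which is special to $n=2$.
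\end{remark}

\section{Deformation complexes of tensor categories}

Here a tensor category is a $k$-linear monoidal category; we do not require duals. For a tensor functor $F$, the algebra $E(F)(m)$ consists of the natural endomorphisms of $F(X_1\ot\dots\ot X_m)$. The inner cofaces evaluate at a tensor product of two neighbouring arguments, the outer ones tensor with an identity, and the codegeneracies insert the unit object $I$ \cite[Section 3.1]{BD}. One puts $E(\C)=E(Id_\C)$. The deformation complexes are the total complexes of $E(F)$ and $E(\C)$.

\subsection{The tensor category of a cosimplicial algebra}

Let $\WW$ be the following category. Its objects are the finite words $\mathbf a=a_1\dots a_p$ in the alphabet $\mathbb N$. A morphism $\mathbf a\to\mathbf b$ is a monotone map $\alpha:[\,|\mathbf a|\,]\to[\,|\mathbf b|\,]$ which preserves both endpoints and such that each subword $b_{\alpha(i-1)+1}\dots b_{\alpha(i)}$ either equals $a_i$ or is a possibly empty word in numbers smaller than $a_i$. Concatenation makes $\WW$ strict monoidal. Its only endomorphisms are identities, since the largest number which is replaced would occur fewer times in the target than in the source.

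Let $E$ be a $1$-commutative cosimplicial algebra. We add the algebras $E(m)$ to $\WW$ as endomorphisms, much as in the Schur--Weyl categories of \cite{DM}. The category $\WW_E$ has the objects of $\WW$, and
$$\WW_E(\mathbf a,\mathbf b)=\bigoplus_{\alpha\in\WW(\mathbf a,\mathbf b)}E(|\mathbf b|)\,\alpha,\qquad (y\beta)\circ(x\alpha)=(y\cdot\beta_*x)\,\beta\alpha .$$
For $x\in E(p)$ and $x'\in E(q)$ put $x\alpha\ot x'\alpha'=(\tau_*x\cdot\pi_*x')(\alpha\ot\alpha')$, where $\tau:[p]\to[p+q]$ and $\pi:[q]\to[p+q]$ are the front and the back face. We have $(\beta\ot\beta')\tau=\tau\beta$ and $(\beta\ot\beta')\pi=\pi\beta'$, and the images of $\tau$ and $\pi$ commute because $\lk(\tau,\pi)=1$. Hence $\ot$ is a bifunctor. It is strictly associative and unital, and the inclusion $F_E:k\WW\to\WW_E$ of the linearisation of $\WW$ is a tensor functor.

\begin{thm}\label{categories}
For a $1$-commutative cosimplicial algebra $E$ we have $E(F_E)\cong E$. If $E$ is $2$-commutative, then also $E(\WW_E)\cong E$.
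\end{thm}
\begin{proof}
An element of $E(F_E)(m)$ is a family $\eta_{\mathbf a_1,\dots,\mathbf a_m}\in E(\sum|\mathbf a_i|)$ such that
$$\eta_{\mathbf b_1,\dots,\mathbf b_m}=(\alpha_1\ot\dots\ot\alpha_m)_*\,\eta_{\mathbf a_1,\dots,\mathbf a_m}$$
for all $\alpha_i:\mathbf a_i\to\mathbf b_i$. For a tuple of words let $\gamma(i)=|\mathbf a_1|+\dots+|\mathbf a_i|$, a monotone map on $[m]$. Each $x\in E(m)$ gives such a family, namely $\gamma_*x$.

Conversely, any tuple receives a morphism from a tuple of one-letter words $(N,\dots,N)$ with $N$ large, and the underlying map is $\gamma$. For the tuple $(0,\dots,0)$ this map is the identity. So every family comes from $x=\eta_{0,\dots,0}$, and $E(F_E)(m)\cong E(m)$ as algebras. Evaluating at $(0,\dots,00,\dots,0)$, tensoring with an identity, and inserting the empty word give the cofaces and codegeneracies of $x$. Thus the isomorphism is cosimplicial.

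An endomorphism $y\in E(|\mathbf a_i|)$ acts on $\mathbf a_1\ot\dots\ot\mathbf a_m$ through the inclusion of the interval $[\gamma(i-1),\gamma(i)]$. The linking number of this inclusion with $\gamma$ is at most $2$. So for a $2$-commutative $E$ our families are natural for all morphisms of $\WW_E$, and $E(\WW_E)=E(F_E)$.
\end{proof}

\subsection{The $E_2$- and $E_3$-algebras of deformation theory}

\begin{cor}\label{deformation}
Up to quasi-isomorphism:
\begin{enumerate}
\item the deformation complexes of tensor functors into categories with $End(I)=k$ are exactly the augmented $E_2$-algebras with reduced cohomology in degrees $\ge1$;
\item the deformation complexes of tensor categories with $End(I)=k$ and $H^1=0$ are exactly the augmented $E_3$-algebras with reduced cohomology in degrees $\ge2$.
\end{enumerate}
Two such complexes are quasi-isomorphic as augmented $E_2$-algebras, respectively $E_3$-algebras, if and only if their cosimplicial algebras are joined by a zigzag of weak equivalences of connected $1$-commutative, respectively $2$-commutative, cosimplicial algebras.
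\end{cor}
\begin{proof}
The cosimplicial algebras in question are connected, and they are $1$- or $2$-commutative by \cite[Sections 3.1, 3.2]{BD}. Combine Theorems \ref{equivalence} and \ref{categories}.
\end{proof}

\section{Examples}\label{examples}

\begin{example}[Lie algebras]
Let $\mathfrak g$ be any Lie algebra, let $n=2$, and put $E=U(K\ot\mathfrak g)$. This algebra is $2$-commutative for the same reason as $\Theta$. The second deformation cohomology of $\WW_E$ contains $\mathfrak g\subset E(2)$, and by (P3) the bracket restricts to that of $\mathfrak g$ up to sign. So the vanishing of this bracket in characteristic zero, proved in \cite{BD} for categories of representations of Lie algebras, does not extend to general tensor categories.
\end{example}

\begin{example}[Poisson algebras]
In characteristic zero the operad $E_3$ is formal \cite{F2}. Hence every graded Poisson algebra $H=k\oplus H^2\oplus H^3\oplus\cdots$ with a bracket of degree $-2$ is the cohomology of an augmented $E_3$-algebra. By Corollary \ref{deformation} it is the deformation cohomology of a tensor category.
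\end{example}

\appendix
\section{Graph products}

Let $(R_v)$ be augmented dg algebras indexed by the vertices of a finite simple graph. Their {\em graph product} $\Gamma$ is the quotient of the free product in which $R_u$ and $R_v$ commute whenever $u$ and $v$ are joined by an edge. Two words in the vertices are equivalent if they differ by transpositions of neighbouring letters joined by an edge. A word is {\em reduced} if no equivalent word has two equal neighbours. We write $\BAR$ for the bar construction and $\overline{\BAR}$ for its part of positive length.

The following facts are standard. The first is the normal form of Green \cite{Gr}, and the second goes back to Fr\"oberg \cite{Fr} for partially commutative algebras.

\begin{lem}\label{graph}
\begin{enumerate}
\item Multiplication is an isomorphism of complexes $\bigoplus\bar R_{v_1}\ot\dots\ot\bar R_{v_l}\to\Gamma$, where the sum is over representatives of the classes of reduced words. In particular graph products preserve quasi-isomorphisms.
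\item The shuffle product is a quasi-isomorphism $\bigoplus_c\bigotimes_{v\in c}\overline{\BAR}(R_v)\to\BAR(\Gamma)$, where $c$ runs over all cliques, including the empty one.
\item Consider dg algebras with an auxiliary $\mathbb N$-grading whose zero component is $k$. A graded morphism which induces a quasi-isomorphism of bar constructions is a quasi-isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may ignore differentials. For tensor algebras this is the normal form in a graph product of free monoids \cite{dC}. Koszul signs cause no ambiguity, since letters at the same vertex are never transposed. Both sides preserve reflexive coequalisers, and every augmented graded algebra is a reflexive coequaliser of tensor algebras.

(2) For a complete graph this is the Eilenberg--Zilber theorem. For a set of vertices $S$ let $\Gamma_S$ be the graph product over $S$. A reduced word factors uniquely, up to equivalence, as a word which cannot end in $S$ followed by a word in $S$. So (1) gives $\Gamma\cong M_S\ot\Gamma_S$ as dg right modules, where $M_S=\Gamma\ot_{\Gamma_S}k$ is the sum over the words which cannot end in $S$.

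Suppose that distinct vertices $u,v$ are not joined, and let $S,T$ be their complements. The possible last letters of a reduced word form a clique, so the sequence
$$0\to M_{S\cap T}\to M_S\oplus M_T\to k\to0$$
is exact. Applying $k\ot^L_\Gamma-$ shows that $\BAR(\Gamma)$ is the homotopy pushout of $\BAR(\Gamma_S)$ and $\BAR(\Gamma_T)$ over $\BAR(\Gamma_{S\cap T})$. Every clique lies in $S$ or in $T$, so the claim follows by induction on the number of vertices.

(3) In auxiliary degree $w\ge1$ the bar construction has a finite filtration by length. The term of length one is the component $w$ of the algebra, and the other terms involve only smaller components. Use induction on $w$.
\end{proof}

\end{document}
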